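\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\bf Estimating Fold Changes under Unknown Cross-Sample Contamination without Negative Controls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of fold changes in mean microbial abundance when every sequenced sample may contain unknown amounts of every other sample in its batch. We show that taxa which are sometimes absent suffice to undo this contamination, with no control samples and no parametric model for abundances. For $n$ samples in batches of size $b$ and $J$ taxa in all, a number of such taxa of order $b\log^2(nJ)$ is enough. If they are absent at least half the time, any fraction of foreign reads below one half is allowed. We give a polynomial-time correction after which fold-change estimates agree to $o_P(n^{-1/2})$ with those from uncontaminated data, and robust Wald and score tests are asymptotically valid. When positive abundances are bounded away from zero, the depth per taxon need only grow faster than $\log(nJ)$. Lower bounds show that absences and logarithmic depth are necessary, that one half is sharp, and that at logarithmic depth the number of taxa is optimal up to logarithmic factors.
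\end{abstract}

\section{Introduction}

Specimens in a sequencing study are extracted and amplified side by side, and DNA moves between them \citep{minich,lou}. The transferred material belongs to taxa that really occur in the study, so it cannot be removed by deleting a list of suspect taxa. In this paper, we ask whether fold changes in mean abundance can still be estimated when nothing is known about which samples contaminated which, and no controls were sequenced.

\citet{ctw} showed that centered log fold changes are identifiable and estimable at rate $n^{-1/2}$ despite unknown sample-specific and taxon-specific scalings, and \citet{hopkins} gave a nonparametric version. The former paper names cross-sample contamination as a form of measurement error for which no such guarantee is available. We provide one. We replace the $n$ unknown sample scalings by an unknown mixing matrix with up to $n^2$ free entries. We give conditions under which this enlargement has no first-order cost, and show that the main conditions are close to necessary.

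Several methods address contamination in practice. decontam identifies external contaminants from controls or DNA concentrations \citep{davis}. SCRuB uses controls and models leakage into them \citep{austin}. \citet{cw} prove that contamination is identifiable in designs with dilution series or specimens of known composition. Closest in spirit is CroCoDeEL \citep{goulet}, which uses a trained classifier to detect contaminated pairs without controls. Like our method, it exploits taxa that appear in a sample only through contamination. To our knowledge, none of these methods has a guarantee for downstream inference under a general unknown mixing matrix.

Mathematically, the problem is a nonnegative matrix factorization. The theory of mutual contamination \citep{blanchard,katz} assumes joint irreducibility, which here means that each specimen has a taxon found in no other specimen of its batch. If taxa occur independently with probability $1/2$, that requires at least of order $2^b$ taxa. \citet{huang} give a weaker geometric condition for uniqueness. Recovery algorithms include linear programming for very sparse random factors \citep{spielman}, nonconvex methods for Bernoulli--Gaussian factors \citep{sun}, and alternating thresholding from a warm start \citep{llr,ll}. These algorithmic guarantees treat the columns, here the taxa, as independent and identically distributed, and bound a matrix norm of the error. We allow dependent, heterogeneous taxa of constant prevalence, and use a number of them that is nearly linear in $b$. We also control the bias of averages over samples far below the noise level of a single count, which is what inference on fold changes requires.

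Section \ref{sec:model} gives the model and an identifiability theorem. We describe the estimator in Section \ref{sec:est}, upper and lower bounds in Section \ref{sec:theory}, and testing in Section \ref{sec:inf}. Section \ref{sec:disc} discusses limitations. All proofs are in the Supporting Information (SI).

\section{Model}\label{sec:model}

\subsection{Motivation}

Let $W_{ij}\ge0$ be the true abundance of taxon $j=1,\dots,J$ in specimen $i=1,\dots,n$, and let $X_i$ be fixed covariates that include an intercept. Interest lies in the model $\log\E W_{ij}=X_i^T\beta^j$. Taxon $j$ is detected with unknown efficiency $\exp(\delta_j)$, and we write $U_{ij}=\exp(\delta_j)W_{ij}$. \citet{ctw} assume that the observed counts satisfy $\E Y_{ij}=\exp(z_i)\E U_{ij}$ for unknown $z_i$. For each covariate $k$ other than the intercept, they identify $\beta_{kj}-g(\beta_k)$, where $g$ is a centering function such as a smoothed median across taxa. Centering does not correct for contamination.

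\medskip
\textit{\textbf{Example 1:} Suppose that each case sample is a mixture of its own specimen, with weight $1-\gamma$, and pooled control specimens, with weight $\gamma$. A fold change $f$ then appears as $(1-\gamma)f+\gamma$. With $\gamma=0.02$, an unchanged taxon stays unchanged, while a 1000-fold depletion appears 48-fold. The contaminated means still fit the uncontaminated model exactly, so a mean model alone cannot reveal $\gamma$.}
\medskip

Our additional information comes from zeros. Where a taxon is absent from a specimen, its reads in that sample are pure contamination. The difficulty is that contamination also hides which entries those are.

\subsection{Model statement and parameter identifiability}

The samples are divided into known batches of size at most $b$, where $2\le b\le n$. Taking $b=n$ requires no knowledge of batches. Let $M$ be an unknown nonnegative $n\times n$ matrix, block diagonal by batch. Given $(U,M)$, the counts are independent with
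\begin{equation}\label{eq:model}
Y_{ij}\sim\text{Poisson}(N\Lambda_{ij}),\qquad \Lambda=MU .
\end{equation}
Here $N$ is a known nominal depth per taxon. A diagonal $M$ gives the uncontaminated mean model. The Poisson law describes only the sampling of reads, so overdispersion, excess zeros and dependence among taxa all enter through $U$.

Fix constants $0<\varepsilon<\theta\le1/2$ and $L\ge1$. We call taxa $1,\dots,m$ \emph{calibration taxa} and the others \emph{target taxa}. A calibration taxon can also be a target: set aside a random half of its reads and treat them as an extra column.

\begin{assumption}\label{a1}
The rows of $U$ are independent, with entries in $[0,1]$. For every $i$ and every $j\le m$, almost surely $\Pr(U_{ij}=0\mid U_{i1},\dots,U_{i,j-1})\ge\theta$.
\end{assumption}

\begin{assumption}\label{a2}
$M$ is invertible, and all absolute row and column sums of $M$ and $M^{-1}$ are at most $L$. With $\bar U_i=m^{-1}\sum_{j\le m}U_{ij}$, every sample satisfies
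\[
\bar U_i\ge 1/L,\qquad \sum_{k\ne i}M_{ik}\bar U_k\le\varepsilon\sum_kM_{ik}\bar U_k .
\]
\end{assumption}

The last inequality says that at most a fraction $\varepsilon$ of a sample's expected calibration reads are foreign. The norm condition holds, for instance, if $M=D(I+\Gamma)$, where $D$ is diagonal with entries bounded away from zero and infinity, and the row and column sums of $\Gamma$ are at most a constant below one. The matrix $M$ may be dense, may contain cycles, and may depend on the covariates. In Theorems \ref{t1} and \ref{t2} it may also depend on $U$.

\medskip
\textit{\textbf{Example 2:} Give each specimen an independent latent state of any dimension, which determines the abundance in $[0,1]$ that every taxon would have if present. Given that state, let the calibration taxa be absent independently, each with probability at least $\theta$. Then Assumption \ref{a1} holds, however strongly the latent abundances are correlated. The absence probabilities may vary with the sample, the taxon and the state. Target taxa need never be absent.}
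\medskip

Assumption \ref{a2} describes an event. We say that a statement holds \emph{with high probability} if the probability that Assumption \ref{a2} holds and the statement fails is at most $C/n$. The positive constants $c,C,C_0,C_1,\dots$ depend only on $(\theta,\varepsilon,L)$ and on two tuning constants $\kappa$ and $K$. We fix $\kappa$, then $K$, then $C_0$, each sufficiently large. We write $\ell=\log(nJ)$ and $x_-=\max(-x,0)$, and use $\|\cdot\|$ for Euclidean and operator norms.

Let $B_i$ be the set of other samples in the batch of $i$, and put
\[
s_i=1/(M^{-1})_{ii},\qquad a_i^\star=-s_i\big((M^{-1})_{ik}\big)_{k\in B_i}.
\]
Writing $\Lambda_{B_ij}=(\Lambda_{kj})_{k\in B_i}$, we have
\begin{equation}\label{eq:clean}
\Lambda_{ij}-a_i^{\star T}\Lambda_{B_ij}=s_iU_{ij}\quad\text{for all }j .
\end{equation}
We call $(s_iU_{ij})$ the \emph{oracle data}. They are free of contamination and counting error, and $1/L\le s_i\le2L$ (Lemma \ref{l1}). For nonrandom $M$ they follow the model of \citet{ctw} with $z_i=\log s_i$.

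Equation \eqref{eq:clean} is a regression across taxa whose residuals are nonnegative and often zero. This suggests the loss $\varphi(x)=x+\kappa x_-$, which defines quantile regression at level $1/\kappa$ \citep{koenker}. The regressors themselves contain material from specimen $i$, so they are not independent of the residuals. Nevertheless, the regression is exact.

\begin{theorem}\label{t1}
Under Assumption \ref{a1}, if $m\ge C_0b\ell$, then with high probability the following hold for every $i$.
\begin{enumerate}
\item[(a)] $a_i^\star$ is the unique minimizer of $\sum_{j\le m}\varphi(\Lambda_{ij}-a^T\Lambda_{B_ij})$.
\item[(b)] Replace the calibration columns of $\Lambda$ by any $\tilde\Lambda$ whose error in each batch has operator norm at most $\varsigma\sqrt m$, where $\varsigma\le c$. Then every minimizer $a$ satisfies
\[
\|a-a_i^\star\|+\frac1m\sum_{j\le m}|(a-a_i^\star)^T\tilde\Lambda_{B_ij}|\le C\varsigma .
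\]
\end{enumerate}
\end{theorem}

Thus $\Lambda$ determines $M$ up to the scaling of its columns, and determines the oracle data for all $J$ taxa. The only remaining ambiguity is the one already present without contamination. The condition on $m$ is within a logarithmic factor of the number of regression coefficients.

\section{Estimation}\label{sec:est}

Put $\sigma=\sqrt{\ell/N}$. Applied to counts, Theorem \ref{t1}(b) gives coefficient errors of order $\sigma$. That bound permits a bias of order $\sigma\sqrt b$ in a fold change, which is $o(n^{-1/2})$ only if $N\gg nb\ell$. We therefore refit on the entries that appear to be absences.

Refitting has three sources of bias: the regressors are noisy, the selection of entries depends on noise, and some selected entries are not absences. We remove the first two by splitting the reads \citep[see][]{neufeld}. We remove the third by alternating selection and refitting, as in trimmed regression \citep{bhatia}, with a projection that keeps the residuals nearly nonnegative.

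Let $R=\lceil4\ell\rceil$. Assign each calibration read independently to a \emph{pilot} table with probability $1/2$, and otherwise uniformly to one of $R^2$ further tables. Divide the pilot table by $N/2$ and the others by $N'=N/(2R^2)$. Given $(U,M)$, the resulting tables $\tilde\Lambda$ and $\Lambda^{(r,t)}$, $1\le r,t\le R$, are independent and unbiased for the calibration columns of $\Lambda$.

\medskip\noindent\textbf{Algorithm 1.} For each sample $i$, write $\tilde x_j=\tilde\Lambda_{B_ij}$ and $f_j(a)=\tilde\Lambda_{ij}-a^T\tilde x_j$ for $j\le m$.
\begin{enumerate}
\item Let $\check a$ minimize $\sum_j\varphi(f_j(a))$.
\item Let $a^{(0)}$ be the Euclidean projection of $\check a$ onto
\[
\cC=\Big\{a:\ \min_jf_j(a)\ge-K\sigma,\quad \frac1m\sum_j|f_j(a)-f_j(\check a)|\le K\sigma\Big\}.
\]
If $\cC$ is empty, return $\hat a_i=\check a$.
\item For $r=1,\dots,R$:
\begin{enumerate}
\item Select $\cT=\cT(a^{(r-1)})$, where $\cT(a)=\{j\le m:f_j(a)\le K^2\sigma\}$. Let $Q$ be the pseudoinverse of the matrix with rows $\tilde x_j^T$, $j\in\cT$.
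\item Starting from $\alpha_0=\check a$, compute
\[
\alpha_t=\alpha_{t-1}+Q\big(\Lambda^{(r,t)}_{ij}-\alpha_{t-1}^T\Lambda^{(r,t)}_{B_ij}\big)_{j\in\cT},\qquad t=1,\dots,R .
\]
\item Let $a^{(r)}$ be the Euclidean projection of $\alpha_R$ onto $\cC$.
\end{enumerate}
\item Return the unprojected value $\hat a_i=\alpha_R$ from round $R$.
\end{enumerate}

The corrected data are
\[
\hat U_{ij}=(Y_{ij}-\hat a_i^TY_{B_ij})/N,\qquad j>m .
\]
Negative values are kept, since truncation would reintroduce bias. Each sample requires one linear program, $R+1$ convex quadratic programs and elementary linear algebra. The correction does not use the covariates.

\section{Asymptotic properties}\label{sec:theory}

Positive abundances below the noise level are hard to tell from zeros. We measure their size by
\[
\Delta^2=\frac1{nm}\sum_{i}\sum_{j\le m}U_{ij}^2\,\mathbf 1\{U_{ij}\le C_1\sigma\},\qquad C_1=72LK^2 .
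\]
Our main result says that, apart from these entries, the correction errors average out across samples.

\begin{theorem}\label{t2}
Suppose that Assumption \ref{a1} holds, $m\ge C_0b\ell^2$ and $N\ge C_0\ell$. For any nonrandom weights $c_1,\dots,c_n\in[-1,1]$, with high probability
\begin{align}
\max_{j>m}\Big|\frac1n\sum_ic_i(\hat U_{ij}-s_iU_{ij})\Big|&\le C\Big(\sqrt{\frac{\ell}{nN}}+\sqrt b\,\Delta\Big),\label{eq:avg}\\
\max_{j>m}\Big\{\frac1n\sum_i(\hat U_{ij}-s_iU_{ij})^2\Big\}^{1/2}&\le C\Big(\sqrt{\frac\ell N}+\sqrt b\,\Delta\Big).\label{eq:rms}
\end{align}
\end{theorem}

For limit statements, let $n\to\infty$, with $b,m,J,N$ and the distributions depending on $n$. Put $F(x)=\max_{i,\,j\le m}\Pr(0<U_{ij}\le x)$.

\begin{assumption}\label{a3}
$M$ is nonrandom, Assumption \ref{a1} holds, and Assumption \ref{a2} holds with probability tending to one. Moreover $m\ge C_0b\ell^2$, $N/\ell\to\infty$ and $nb\sigma^2F(C_1\sigma)\to0$.
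\end{assumption}

The last condition is automatic if positive calibration abundances are bounded away from zero. Under a lognormal lower tail, $F(x)\le C\exp(-c\log^2x)$ for $x<1$, it follows from $N\ge\ell\exp(C'\sqrt{\log n})$ with $C'$ large. With no condition near zero, it follows from $N/(nb\ell)\to\infty$.

We first compare two groups on all target taxa at once. Let $\hat\psi_j$ be the log ratio of the two group averages of $\hat U_{ij}$, and define $\hat\psi_j^{\,o}$ in the same way from the oracle data. After centering, this is the unpenalized estimator of \citet{ctw} for two groups. Let $g$ be nondecreasing in each coordinate, with $g(x+a\mathbf 1)=g(x)+a$. Reference, mean, median and smoothed median centering all qualify.

\begin{theorem}\label{t3}
Under Assumption \ref{a3}, suppose that $\log J=o(n)$ and that both group proportions and all $\E U_{ij}$, $j>m$, are bounded away from zero. Then
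\[
\max_{j>m}\big|\{\hat\psi_j-g(\hat\psi)\}-\{\hat\psi_j^{\,o}-g(\hat\psi^{\,o})\}\big|=o_P(n^{-1/2}).
\]
\end{theorem}

We close this section with lower bounds, which hold even in a very simple submodel. Let $J=m+2$, with $C\log n\le m\le n^{A_0}$ for a large constant $C$ and any fixed $A_0$. Let $\mathcal P$ consist of the balanced two-group models with the following properties:
\begin{itemize}
\item $M$ is nonrandom, taxa are independent, and specimens are identically distributed within groups.
\item Calibration abundances lie in $\{0\}\cup[1/2,1]$ and target abundances in $[1/8,1]$.
\item Assumption \ref{a1} holds with $\theta=1/2$, and Assumption \ref{a2} holds with $\varepsilon=1/4$ and $L=16$ with probability at least $1-1/n$.
\end{itemize}
Let $\psi$ be the difference between the log fold changes of the two targets. Call an error $t$ \emph{unavoidable} if every estimator has $\Pr(|\hat\psi-\psi|\ge t)\ge1/4$ under some model in the class.

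\begin{theorem}\label{t4}
Fix $0<\eta<1$. For all sufficiently large $n$:
\begin{enumerate}
\item[(a)] \emph{Depth.} If $b=n$ and $N=o(\log n)$, an error $n^{-\eta}$ is unavoidable in $\mathcal P$.
\item[(b)] \emph{Absences.} If $b=n$ and the absence condition is dropped in one group, an error $n^{-\eta}$ is unavoidable at every depth.
\item[(c)] \emph{Number of taxa.} If each batch has $b/2$ samples from each group, an error $c\min\{1,\sqrt{b/(nmN)}\}$ is unavoidable in $\mathcal P$.
\item[(d)] \emph{Foreign fraction.} If some $\varepsilon>1/2$ is allowed, with $L$ and $C$ large depending on $\varepsilon$, an error $\log2$ is unavoidable at every depth, even for $b=2$.
\end{enumerate}
\end{theorem}

Theorem \ref{t2} gives the rate $n^{-1/2}$ in $\mathcal P$ once $N\ge C\log n$ and $m\ge Cb\log^2n$. By (a), $\log n$ is therefore the exact order of the critical depth for a single batch. Below that order, no polynomial rate is possible. By (c), the rate $n^{-1/2}$ at the critical depth requires $m$ of order at least $b/\log n$.

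\section{Inference}\label{sec:inf}

We now allow general covariates and, as in the asymptotic theory of \citet{ctw}, a fixed finite set $\mathcal J$ of target taxa. Suppose that $\log\E U_{ij}=X_i^T\beta^j$ for $j\in\mathcal J$, with fixed coefficients whose intercepts absorb $\delta_j$. Let $\beta^{(0)}$ be these coefficients after subtracting a reference column. For a data matrix $D$, define the multinomial quasi-likelihood
\[
l_n(\beta;D)=\frac1n\sum_i\sum_{j\in\mathcal J}D_{ij}\log p_{ij}(\beta),\qquad
p_{ij}(\beta)=\frac{\exp(X_i^T\beta^j)}{\sum_{j'\in\mathcal J}\exp(X_i^T\beta^{j'})}.
\]
Let $\hat\beta$ and $\hat\beta^{\,o}$ maximize it for the corrected and oracle data, respectively, over a compact convex set $\Omega$ with $\beta^{(0)}$ in its interior.

Consider a hypothesis $h(\beta)=0$, such as $\beta_{kj}-g(\beta_k)=0$. Let $\dot h$ be the row gradient of $h$, let $I=-\nabla^2l_n$, and let $\Sigma$ be the average outer product of the samples' scores. The robust Wald and score statistics are
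\[
\frac{nh^2}{\dot hI^{-1}\Sigma I^{-1}\dot h^T}\qquad\text{and}\qquad
\frac{n(\dot hI^{-1}\nabla l_n)^2}{\dot hI^{-1}\Sigma I^{-1}\dot h^T},
\]
evaluated at the unrestricted and the null-restricted maximizer, respectively.

\begin{theorem}\label{t5}
Under Assumption \ref{a3}, suppose that the $X_i$ are bounded and the eigenvalues of $n^{-1}\sum_iX_iX_i^T$ are bounded away from zero. Then $\sqrt n(\hat\beta-\hat\beta^{\,o})\to0$ in probability.

Suppose also that the average covariance of the oracle scores at $\beta^{(0)}$ has eigenvalues bounded away from zero, and that $h$ is continuously differentiable with $h(\beta^{(0)})=0$ and $\dot h(\beta^{(0)})\ne0$. Then both statistics, computed from $\hat U$, converge in law to $\chi^2_1$.
\end{theorem}

The standard errors need no adjustment for the estimation of $M$, or for the dependence between samples that contamination creates.

\section{Discussion}\label{sec:disc}

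We have shown that taxa with intermittent absences can take the place of control samples for cross-sample contamination. They identify an arbitrary well-conditioned mixing matrix with a minority of foreign reads, and they allow the same first-order inference on fold changes as uncontaminated data.

The results have several limitations. The analyst must name calibration taxa that satisfy Assumption \ref{a1}, so ubiquitous taxa should be used only as targets. The calibration abundances must also be reasonably even, since $\bar U_i\ge1/L$. Read splitting relies on Poisson sampling, although Theorem \ref{t1} does not. Contaminants from reagents are outside model \eqref{eq:model}. The constants in our proofs are large, and we have not studied tuning or numerical performance. Finally, we have not shown that the term $\sqrt b\,\Delta$ is optimal, or that $\varepsilon<\theta$ is necessary when $\theta<1/2$. Theorem \ref{t4}(a) and (b) also leave open whether small batches permit weaker conditions.

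\section{SI: Proof of identifiability}

Fix $i$ with $B_i$ nonempty, and drop the index from $B_i$, $s_i$ and $a_i^\star$. Sums over $j$ run over the calibration taxa. Put
\[
A=M^{-1},\quad x_j=\Lambda_{Bj},\quad w_j=sU_{ij},\quad Z=\{j\le m:U_{ij}=0\},
\]
and $e_j=e_j(u)=u^TU_{Bj}$ for $u\in\mathbb R^B$. Let $\rho=\varepsilon/(1-\varepsilon)$ and $\omega=\theta/(1-\theta)$, so that $\rho<\omega\le1$. Let $\iota=\sqrt{b\ell/m}$, which is as small as we wish when $C_0$ is large. Note that $\|M\|,\|A\|\le L$.

\begin{lemma}\label{l1}
Under Assumption \ref{a2}, $1/L\le s\le2L$ and $s\bar U_i|A_{ki}|\le\rho\bar U_k$ for $k\ne i$. The singular values of $M_{BB}$ lie in $[c,L]$.
\end{lemma}

\begin{proof}
For $k\ne i$ we have $\sum_l(M_{kl}\bar U_l)(A_{li}/\bar U_l)=0$. Hence $|A_{ki}|/\bar U_k\le\rho\max_l|A_{li}|/\bar U_l$, and the maximum is attained at $l=i$. The corresponding equation for $k=i$ gives $|1-M_{ii}A_{ii}|\le\rho^2M_{ii}|A_{ii}|$. Thus $A_{ii}>0$ and $s\le2M_{ii}\le2L$, while $A_{ii}\le L$ gives $s\ge1/L$. Finally, $M_{BB}^{-1}=A_{BB}-sA_{Bi}A_{iB}$ has bounded norm.
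\end{proof}

The next lemma says that a combination of the other specimens cannot often be negative without often being negative on $Z$. Its proof uses sample compression \citep{littlestone}.

\begin{lemma}\label{l2}
With high probability, for all $i$, all $u$ and all $\lambda>0$,
\begin{align}
\#\{j:e_j\le-2\lambda\}&\le C\#\{j\in Z:e_j<-\lambda\}+Cb\ell\|u\|^2/\lambda^2,\label{eq:c0}\\
\sum_j(e_j)_-&\le C\sum_{j\in Z}(e_j)_-+Cm\iota\|u\|,\label{eq:c1}\\
\sum_je_j^2\mathbf 1\{e_j\le-4\lambda\}&\le C\sum_{j\in Z}e_j^2\mathbf 1\{e_j<-\lambda\}+Cb\ell\|u\|^2\log_+\frac{\sqrt b\|u\|}{\lambda}.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Condition on all rows except $i$, and put $\pi_j=(U_{Bj},\sqrt b)$. For $k\ge1$, consider the sets $S=\{j:v^T\pi_j<0\}$, where $v$ is a sum of $k$ vectors $\pm\pi_{j'}$. There are at most $(2m)^k$ such sets. For each, successive conditioning in Assumption \ref{a1} gives $\E\exp(-|S\cap Z|)\le\exp(-\theta|S|/2)$. By Markov's inequality and a union bound, outside an event of probability $2\exp(-4\ell)$,
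\begin{equation}\label{eq:sets}
|S|\le(2/\theta)(|S\cap Z|+5k\ell)\quad\text{for all }k\text{ and all such }S .
\end{equation}

To prove \eqref{eq:c0}, we may assume that $\|u\|=1$ and that its left side is positive, so $\lambda\le\sqrt b$. Label $j$ negative if $e_j\le-2\lambda$ and positive if $e_j\ge-\lambda$. The vector $(u,3\lambda/(2\sqrt b))$ has norm at most $2$. Its inner product with each labeled $\pi_j$ has the sign of the label and size at least $\lambda/2$.

The perceptron theorem \citep{novikoff} states that labeled vectors of norm at most $D$, separated with margin $\gamma$ by a unit vector, are strictly separated by a signed sum of at most $D^2/\gamma^2$ of them, with repetitions allowed. Here $D^2\le2b$ and $\gamma\ge\lambda/4$. We obtain a set $S$ as above, with $k\le32b/\lambda^2$ and
\[
\{j:e_j\le-2\lambda\}\subseteq S\subseteq\{j:e_j<-\lambda\}.
\]
Now \eqref{eq:sets} gives \eqref{eq:c0}.

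Integrating \eqref{eq:c0} over $\lambda\ge\iota\|u\|$ gives \eqref{eq:c1}. For \eqref{eq:c2}, apply \eqref{eq:c0} at level $y$, multiply by $y$, and integrate over $\lambda\le y\le\sqrt b\|u\|$. Each $j$ with $e_j\le-4\lambda$ contributes at least $3e_j^2/32$ to the left side.
\end{proof}

\begin{lemma}\label{l3}
Fix an integer $k_0\ge1$ and put $\kappa_0=\theta^{-k_0}$. There is $c_0>0$ such that, with high probability, for all $i$, all $u$ and all $S\subseteq B$ with $|S|\le k_0$,
\begin{align}
\frac1m\sum_{j\in Z}\min(|e_j|,\|u\|)&\ge2c_0\|u\|,\label{eq:sb}\\
G(u):=\frac1m\sum_j\{e_j+\kappa_0(e_j)_-\}&\ge\omega\sum_{k\in S}|u_k|\bar U_k-C\kappa_0\iota\|u\|.\label{eq:tilt}
\end{align}
\end{lemma}

\begin{proof}
Take $\|u\|=1$. Let $\E_j$ and $\Pr_j$ condition on the first $j-1$ columns of $U$. Under $\Pr_j$ the entries of column $j$ are independent, and each is zero with probability at least $\theta$. By Hoeffding's lemma, $e_j-\E_je_j$ is conditionally sub-Gaussian with an absolute constant.

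After conditional centering, the summands $\mathbf 1\{j\in Z\}\min(|e_j|,1)$ and $e_j+\kappa_0(e_j)_-$ are therefore sub-Gaussian with constants $C$ and $C\kappa_0$. Apply the sub-Gaussian Azuma inequality on a net of the sphere with mesh $1/(m\sqrt b)$, which has at most $\exp(Cb\ell)$ points. Since $\|U_{Bj}\|\le\sqrt b$, the two averages are within $C\iota$ and $C\kappa_0\iota$ of the averages of their conditional means, uniformly in $u$ and $i$. Similarly, with $\mu_{kj}=\E_jU_{kj}$, we have $|m^{-1}\sum_j\mu_{kj}-\bar U_k|\le C\sqrt{\ell/m}$ for all $k$. It remains to bound the conditional means.

Let $v_j$ be the conditional variance of $e_j$. The conditional variance of $U_{kj}$ is at least $\theta\mu_{kj}^2$, so $m^{-1}\sum_jv_j\ge\theta/(4L^2)$. Let $D$ be the difference of two conditionally independent copies of $e_j$. By Cauchy--Schwarz,
\[
4v_j^2=(\E_jD^2)^2\le\E_j\min(|D|,1)\;\E_j(|D|^3+D^4)\le C\,\E_j\min(|e_j|,1).
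\]
Since $U_{ij}$ and $e_j$ are conditionally independent, averaging over $j$ and using Jensen's inequality proves \eqref{eq:sb}.

For \eqref{eq:tilt}, define a weight $\phi_k(U_{kj})$ with conditional mean one for each $k\in S$.
\begin{itemize}
\item If $u_k\ge0$, take $\phi_k=\mathbf 1\{U_{kj}=0\}/\Pr_j(U_{kj}=0)$. Then $\E_j\phi_kU_{kj}=0$.
\item If $u_k<0$, take $\phi_k=1/(1-\theta)$ on $\{U_{kj}>0\}$, and on $\{U_{kj}=0\}$ take the constant in $[0,1]$ that makes the mean one. Then $\E_j\phi_kU_{kj}=(1+\omega)\mu_{kj}$.
\end{itemize}
The product $\phi=\prod_{k\in S}\phi_k$ lies in $[0,\kappa_0]$. By conditional independence,
\[
\E_j\{e_j+\kappa_0(e_j)_-\}\ge\E_j(1-\phi)e_j=\sum_{k\in S}u_k(\mu_{kj}-\E_j\phi_kU_{kj})\ge\omega\sum_{k\in S}|u_k|\mu_{kj}.
\]
Averaging over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Choose $k_0$ so that $\rho'=\rho+2L^3/k_0<\omega$. Given $a$, put $d=a^\star-a$ and $u=M_{BB}^Td$. From $MA=I$ we get $M_{Bi}=-sM_{BB}A_{Bi}$, and hence
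\[
\Lambda_{ij}-a^Tx_j=w_j+d^Tx_j,\qquad d^Tx_j=e_j-s(u^TA_{Bi})U_{ij}.
\]
Let $S$ index the $k_0$ largest $|u_k|$, or all of $B$ if $|B|\le k_0$. By Lemma \ref{l1},
\[
s\bar U_i|u^TA_{Bi}|\le\rho\sum_{k\in S}|u_k|\bar U_k+2L^2\max_{k\notin S}|u_k|\le\rho'\sum_{k\in S}|u_k|\bar U_k .
\]
Let $\Phi(a)$ be the objective divided by $m$. The residual equals $e_j$ on $Z$, and elsewhere we use $\varphi(x)\ge x$. For $\kappa\ge C\kappa_0$, inequalities \eqref{eq:c1} and \eqref{eq:tilt} give
\begin{align*}
\Phi(a)-\Phi(a^\star)&\ge\frac1m\sum_je_j+\frac\kappa m\sum_{j\in Z}(e_j)_--\rho'\sum_{k\in S}|u_k|\bar U_k\\
&\ge(1-\rho'/\omega)G(u)-C\iota\|u\| .
\end{align*}
Since $\kappa_0\ge2$, we have $G(u)\ge m^{-1}\sum_j|e_j|\ge2c_0\|u\|$. For small $\iota$ it follows that
\begin{equation}\label{eq:sharp}
\Phi(a)-\Phi(a^\star)\ge c\Big(\|d\|+\frac1m\sum_j|d^Tx_j|\Big),
\end{equation}
which proves (a).

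In (b), the objective at $a$ changes by at most $\kappa\varsigma(1+\|a\|)$, by Cauchy--Schwarz. At a perturbed minimizer, the left side of \eqref{eq:sharp} is thus at most $C\varsigma(1+\|d\|)$. For small $\varsigma$ the term in $\|d\|$ can be absorbed on the right. Replacing $x_j$ by $\tilde\Lambda_{Bj}$ costs at most $\varsigma\|d\|$ more.
\end{proof}

\section{SI: Proofs of the estimation and inference results}

Let $q=\lceil5\ell\rceil$, and write $|\cdot|_q$ for an $L^q$ norm. By Markov's inequality, a variable exceeds three times its $L^q$ norm in absolute value with probability at most $(nJ)^{-5}$. If $\Xi$ is the error of a normalized Poisson table of depth $N_0$, Bernstein's inequality gives, conditionally on $(U,M)$ and for fixed coefficients $h_{kj}$,
\begin{equation}\label{eq:bern}
\Big|\sum_{k,j}h_{kj}\Xi_{kj}\Big|_q\le C\sqrt{\frac q{N_0}}\Big(\sum_{k,j}h_{kj}^2\Big)^{1/2}+C\frac q{N_0}\max_{k,j}|h_{kj}| .
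\end{equation}
Put $V^\star=\mathrm{diag}(s_1,\dots,s_n)M^{-1}$. Its absolute row and column sums are at most $2L^2$.

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\tau=K^2\sigma$. The constants in Steps 1--3 do not depend on $K$.

\emph{Step 1: the pilot table.} Let $\Xi=\tilde\Lambda-\Lambda$ on the calibration columns. By \eqref{eq:bern}, with high probability all its entries are at most $C\sigma$ in absolute value. Clip the entries at this level. By Cauchy--Schwarz, the clipped entries have means at most $C\sigma(nJ)^{-5/2}$ in absolute value.

A $b\times m$ matrix with independent centered entries bounded by $D$, where $b\le m$, has norm at most $CD\sqrt m$ with probability at least $1-2\exp(-m)$ \citep[Theorem 4.4.5]{vershynin}. So every batch block of $\Xi$ has norm at most $C\sigma\sqrt m$. Together with Theorem \ref{t1}(b), this gives
\begin{equation}\label{eq:pilot}
\|\check a-a^\star\|+\frac1m\sum_j|f_j(\check a)-f_j(a^\star)|+\max_j|f_j(a^\star)-w_j|\le C\sigma .
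\end{equation}
Also $\|\tilde x_j\|\le C\sqrt b$. In particular, $a^\star\in\cC$ for large $K$. We work on this event and those of Lemmas \ref{l2} and \ref{l3}.

\emph{Step 2: every selected design is well conditioned.} Let $a\in\cC$ and $\cT=\cT(a)$. The average of $|f_j(a)-f_j(a^\star)|$ is at most $2K\sigma$, and each term with $j\in Z\setminus\cT$ is at least $\tau/2$. Thus $|Z\setminus\cT|\le4m/K\le c_0m$. By \eqref{eq:sb} and Cauchy--Schwarz,
\[
\sum_{j\in Z\cap\cT}e_j(u)^2\ge c_0^2m\|u\|^2\quad\text{for all }u .
\]
On $Z$ we have $d^Tx_j=e_j(M_{BB}^Td)$. So the matrix $P$ with rows $x_j^T$, $j\in\cT$, has smallest singular value at least $c\sqrt m$. The same holds for its pilot version $\tilde P$, because $\sigma$ is small. With $H=I-QP=Q(\tilde P-P)$, we obtain
\begin{equation}\label{eq:Q}
\|Q\|\le C/\sqrt m,\qquad \|Q_{\cdot j}\|\le C\sqrt b/m,\qquad \|H\|\le1/2 .
\end{equation}

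\emph{Step 3: one round.} Fix a round $r$. Condition on $(U,M)$, the target counts, the pilot table and the tables of earlier rounds. Then $\cT$, $Q$ and $H$ are fixed for every sample. Let $V_t$ be the matrix whose $i$th row has $1$ in position $i$, the vector $-\alpha_{i,t}$ on $B_i$, and zeros elsewhere. With $\Xi^{(t)}=\Lambda^{(r,t)}-\Lambda$, the update reads
\[
\alpha_t-a^\star=H(\alpha_{t-1}-a^\star)+Qw_{\cT}+Q\big((V_{t-1}\Xi^{(t)})_{ij}\big)_{j\in\cT}.
\]
The last term has mean zero given the earlier tables. Write $\alpha_t=\bar\alpha_t+\xi_t$, where bars denote conditional means. Then
\begin{equation}\label{eq:bias}
\|\bar\alpha_t-a^\star\|\le C2^{-t}\sigma+C\|w_{\cT}\|/\sqrt m ,
\end{equation}
and $\xi_t=H\xi_{t-1}+Q((V_{t-1}\Xi^{(t)})_{ij})_{j\in\cT}$, with $\xi_0=0$.

Samples in a batch share their counting errors, so we bound the fluctuations jointly. Fix a set $\mathcal I$ of samples, keep only these rows of $V_t$, and define
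\[
\nu_t=\sup\Big\{\Big|\sum_{i\in\mathcal I}z_i^T\xi_{i,t}\Big|_q:\ \sum_{i\in\mathcal I}\|z_i\|^2\le1\Big\}.
\]
Put $\chi=\sqrt{q/(mN')}$. Since $m\ge b\ell^2$, we have $\chi\sqrt b\le C\sigma$. We claim that
\begin{equation}\label{eq:nu}
\nu_t\le\tfrac34\nu_{t-1}+C\chi\|\bar V_{t-1}\| .
\end{equation}

The terms $H_i\xi_{i,t-1}$ contribute at most $\nu_{t-1}/2$. For the new noise, put $\gamma_{ij}=(Q_i^Tz_i)_j$ for $j\in\cT_i$, and $\gamma_{ij}=0$ otherwise. By \eqref{eq:Q},
\[
\sum_j\|\gamma_{\cdot j}\|^2\le C/m,\qquad \max_j\|\gamma_{\cdot j}\|\le C\sqrt b/m .
\]
The new noise equals $\sum_{k,j}h_{kj}\Xi^{(t)}_{kj}$, where $h_{\cdot j}=V_{t-1}^T\gamma_{\cdot j}$. Coordinate $k$ of $(V_{t-1}-\bar V_{t-1})^T\gamma_{\cdot j}$ is a linear form in the $\xi_{i,t-1}$, so its $L^q$ norm is at most $\nu_{t-1}(\sum_{i\in\mathcal I\cap B_k}\gamma_{ij}^2)^{1/2}$. Minkowski's inequality in $L^{q/2}$ now gives
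\[
\big|\,\|h_{\cdot j}\|\,\big|_q\le D\|\gamma_{\cdot j}\|,\qquad D=\|\bar V_{t-1}\|+\sqrt b\,\nu_{t-1}.
\]
Hence $(\sum h_{kj}^2)^{1/2}$ has $L^q$ norm at most $CD/\sqrt m$. Because $m^{1/q}\le3$, the maximum of the $|h_{kj}|$ has $L^q$ norm at most $CD\sqrt b/m$. Applying \eqref{eq:bern} conditionally on $h$ bounds the new noise by $CD(\chi+\chi^2\sqrt b)\le C\chi D$. Since $\chi\sqrt b$ is small, \eqref{eq:nu} follows.

For a single sample, \eqref{eq:bias} and $w_j\le2L$ give $\|\bar V_t\|\le C$. Thus $\nu_R\le C\sigma/\sqrt b$. Write $\xi^{(r)}$ for $\xi_R$ in round $r$, and put $\xi^{(0)}=0$. With high probability, $|\xi^{(r)T}\tilde x_j|\le C\sigma$ for all $i,j,r$. We now fix $K$ so large that, by \eqref{eq:pilot},
\begin{equation}\label{eq:feas}
a^\star+\xi^{(r)}\in\cC,\qquad \max_j|f_j(a^\star+\xi^{(r)})-w_j|\le\tau .
\end{equation}

\emph{Step 4: wrongly selected entries disappear geometrically.} Define
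\[
d_r=a^\star+\xi^{(r)}-a^{(r)},\qquad E_r^2=\frac1m\sum_{j\in\cT(a^{(r)})}w_j^2,\qquad
\Delta_i^2=\frac1m\sum_jU_{ij}^2\mathbf 1\{U_{ij}\le72L\tau\}.
\]
Projection onto $\cC$ does not increase the distance to a point of $\cC$. So \eqref{eq:pilot}, \eqref{eq:bias} and \eqref{eq:feas} give, for a constant $C_2$,
\begin{equation}\label{eq:dr}
\|d_0\|\le C_2\sigma,\qquad \|d_{r+1}\|\le C_2(2^{-R}\sigma+E_r).
\end{equation}
Since $\Delta_i\le72L\tau$, we can fix $C_3$ with $C_2(\sigma+2L\Delta_i)\le C_3\tau/2$. Take $C_0$ so large that $C_3\tau\le1/(2L^2)$.

Suppose inductively that $\|d_r\|\le C_3\tau$. Put $e_j=e_j(M_{BB}^Td_r)$ and $\zeta_j=d_r^T\Xi_{Bj}$. Step 1 gives $\sum_j\zeta_j^2\le Cm\sigma^2\|d_r\|^2$. Moreover,
\[
f_j(a^{(r)})=f_j(a^\star+\xi^{(r)})+e_j+\zeta_j+(d_r^TM_{Bi})U_{ij},
\]
and the last term is at most $w_j/2$ in absolute value. We use this identity twice.

First let $j\in Z$. Membership of $a^{(r)}$ in $\cC$ gives $e_j+\zeta_j\ge-2\tau$. So $e_j<-4\tau$ implies $|e_j|\le2|\zeta_j|$. Apply \eqref{eq:c2} with $\lambda=4\tau$, where the logarithm is at most $C\ell$ by the induction hypothesis. We get
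\[
\frac1m\sum_je_j^2\mathbf 1\{e_j\le-16\tau\}\le C\Big(\sigma^2+\frac{b\ell^2}m\Big)\|d_r\|^2 .
\]

Next let $j\in\cT(a^{(r)})$. Then $w_j\le4\tau+2(e_j)_-+2|\zeta_j|$. If $w_j>72\tau$, this implies
\[
w_j\le4|e_j|\mathbf 1\{e_j\le-16\tau\}+4|\zeta_j| .
\]
The entries with $w_j\le72\tau$ contribute at most $4L^2\Delta_i^2$ to $E_r^2$. Therefore
\[
E_r\le2L\Delta_i+C(\sigma^2+b\ell^2/m)^{1/2}\|d_r\|\le2L\Delta_i+\|d_r\|/(2C_2),
\]
once $C_0$ is large enough. By \eqref{eq:dr} the induction continues, and $E_r\le C(2^{-r}\sigma+\Delta_i)$ for all $r\le R$. In the last round, \eqref{eq:bias} becomes
\begin{equation}\label{eq:last}
\|\bar\alpha_{i,t}-a_i^\star\|\le C(2^{-t}\sigma+\Delta_i),\qquad 0\le t\le R .
\end{equation}

\emph{Step 5: the target taxa.} Apply \eqref{eq:nu} to all samples in the last round. Since $\Delta^2=n^{-1}\sum_i\Delta_i^2$, inequality \eqref{eq:last} gives $\|\bar V_t\|\le C(1+\sqrt n\,2^{-t}+\sqrt n\,\Delta)$. As $(3/4)^R\le1/n$,
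\begin{equation}\label{eq:joint}
\nu_R\le C\sigma(1+\sqrt n\,\Delta)/\sqrt b .
\end{equation}
For $j>m$, put $\Xi^\dagger_{kj}=Y_{kj}/N-\Lambda_{kj}$ and $y_{ij}=Y_{B_ij}/N$. With high probability, $\max|\Xi^\dagger_{kj}|\le C\sigma$ and hence $\|y_{ij}\|\le C\sqrt b$. By \eqref{eq:clean},
\[
\hat U_{ij}-s_iU_{ij}=(V^\star\Xi^\dagger)_{ij}-\xi_{i,R}^Ty_{ij}-(\bar\alpha_{i,R}-a_i^\star)^Ty_{ij}.
\]
With high probability, the following bounds on absolute values hold for all $i$ and $j$.
\begin{itemize}
\item The first term is at most $C\sigma$. Its weighted average is at most $C\sigma/\sqrt n$, by \eqref{eq:bern} and the bound on the column sums of $V^\star$.
\item The second term is at most $C\sigma$, by the single-sample bound in Step 3. Its weighted average is at most $C\sigma(n^{-1/2}+\Delta)$, by \eqref{eq:joint} with $z_i=c_iy_{ij}/n$.
\item The third term is at most $C\sqrt b(\sigma/n+\Delta_i)$, by \eqref{eq:last}.
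\end{itemize}
Adding these bounds proves \eqref{eq:avg} and \eqref{eq:rms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\E\Delta^2\le C_1^2\sigma^2F(C_1\sigma)$, Assumption \ref{a3} makes \eqref{eq:avg} $o_P(n^{-1/2})$ and \eqref{eq:rms} $o_P(1)$. Take the weights to be the indicator of each group in turn. By Hoeffding's inequality and $\log J=o(n)$, all oracle group averages are bounded away from zero with probability tending to one. Thus $\max_j|\hat\psi_j-\hat\psi_j^{\,o}|=o_P(n^{-1/2})$. The two properties of $g$ make it $1$-Lipschitz in the maximum norm, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Let $O$ be the oracle data, whose rows are independent and bounded. The mean model gives $\E O_{ij}=p_{ij}(\beta^{(0)})\sum_{j'\in\mathcal J}\E O_{ij'}$. So each oracle score has mean zero at $\beta^{(0)}$, and $S_n=\nabla l_n(\beta^{(0)};O)$ is $O_P(n^{-1/2})$. The matrix $I_n(\beta)=-\E\nabla^2l_n(\beta;O)$ has eigenvalues bounded away from zero on $\Omega$, because the $p_{ij}$ and the expected row totals are bounded below. The oracle Hessian and score outer product obey uniform laws of large numbers, since their summands are bounded and Lipschitz in $\beta$.

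The scores are linear in the data, with bounded nonrandom coefficients. Finitely many applications of \eqref{eq:avg} give
\[
\nabla l_n(\beta^{(0)};\hat U)=S_n+o_P(n^{-1/2}).
\]
By \eqref{eq:rms} and Cauchy--Schwarz, replacing $O$ by $\hat U$ changes $I$ and $\Sigma$ by $o_P(1)$, uniformly on $\Omega$. Both criteria are therefore strongly concave with probability tending to one. Their maximizers, and their restricted maximizers under the null, lie within $O_P(n^{-1/2})$ of $\beta^{(0)}$.

Write $I_n=I_n(\beta^{(0)})$. Taylor expansion shows that both $\hat\beta$ and $\hat\beta^{\,o}$ equal $\beta^{(0)}+I_n^{-1}S_n+o_P(n^{-1/2})$. Under the null, it follows that $h(\hat\beta)=\dot hI_n^{-1}S_n+o_P(n^{-1/2})$. At the restricted maximizer $\tilde\beta$,
\[
\dot hI^{-1}\nabla l_n(\tilde\beta;\hat U)=\dot hI_n^{-1}S_n-\dot h\,(\tilde\beta-\beta^{(0)})+o_P(n^{-1/2}),
\]
where $\dot h$ on the right is evaluated at $\beta^{(0)}$. The middle term is $o_P(n^{-1/2})$ because $h(\tilde\beta)=h(\beta^{(0)})=0$. Lindeberg's theorem for $S_n$ and consistency of the denominators complete the proof.
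\end{proof}

\section{SI: Proofs of the lower bounds}

We use Le Cam's method: if two priors give values of $\psi$ at least $2t$ apart, and data laws within total variation distance $1/2$, then an error $t$ is unavoidable. The targets will be deterministic. In (a)--(c) they equal $(1/2,1/2)$ in controls and are proportional to $((1-\gamma)/2,(1-2\gamma)/4)$ in cases. Thus
\[
\psi(\gamma)=\log2+\log\frac{1-\gamma}{1-2\gamma},\qquad\psi'(\gamma)\ge1 .
\]
Every calibration mean below is at least $1/8$. Hoeffding's inequality then gives $\min_i\bar U_i\ge1/16$ with probability at least $1-1/n$. In (a)--(c), the row and column sums of $M-I$ are at most $1/100$, so Assumption \ref{a2} follows.

\begin{proof}[Proof of Theorem \ref{t4}(a) and (b)]
Constants in this proof may depend on $\eta$ and $A_0$. Put $n_0=n/2$, $\gamma=2n^{-\eta}$ and $\lambda=n^{-\eta/2}$. We compare two hypotheses. Under the first, $M=I$ and the case targets are $(1/2,1/4)$. Under the second, each case also receives $\gamma$ times the average of the controls, and the case targets are $((1-\gamma)/2,(1-2\gamma)/4)$. The target counts have the same law under both. It remains to hide $\gamma$ in the calibration counts.

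\emph{Step 1: imitating a shift.} We use moment matching for Poisson mixtures, as in \citet{wu}. Let $\mu=\frac34\delta_0+\frac14\mathrm{Unif}[1/2,1]$, where $\delta_0$ is a point mass at zero. For polynomials $P$ of degree at most $D\ge1$, expansion in Legendre polynomials gives
\[
\sup_{[0,2]}(|P|+|P'|)\le C^D\|P\|_{L^2[1/2,1]} .
\]
For $0\le\zeta\le1$, the functional $P\mapsto\int\{P(x+\zeta)-P(x)\}\,d\mu(x)$ is therefore represented in $L^2[1/2,1]$ by a polynomial bounded by $\zeta C^{2D}$. This polynomial integrates to zero.

Take $D=\lfloor c\log n\rfloor$, with $c$ so small that $\lambda C^{2D}\le1/2$. For $\zeta\le\lambda$, adding the polynomial to the density of $\mu$ on $[1/2,1]$ gives a probability law $\mu_\zeta$. It has mass $3/4$ at zero, and its first $D$ moments are those of $\mu$ shifted by $\zeta$.

If two laws on $[0,2N]$ share their first $D$ moments, expanding the Poisson probabilities in powers of the rate bounds the distance between their Poisson mixtures by $\sum_{r>D}(4N)^r/r!$. When $N=o(\log n)$, this is smaller than every power of $1/n$.

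For each calibration taxon, independently draw $(p,\zeta)$ from a prior specified below. Let its abundances be Bernoulli$(p)$ in controls and have law $\mu_\zeta$ in cases. At a total variation cost of $o(1)$ over all $nm$ counts, we may replace $\mu_\zeta$ by the shifted law. The distribution of a column is then a fixed Markov kernel applied to $(S,\zeta)$ under the first hypothesis, and to $(S,\zeta+\gamma S/n_0)$ under the second. Here $S\sim\mathrm{Binomial}(n_0,p)$ is the total abundance in controls.

For (b), let $\mu_\zeta$ instead be $\mathrm{Unif}[1/2,3/4]$ shifted by $\zeta$. The same reduction is then exact at every depth.

\emph{Step 2: hiding the dependence on the controls.} Fix an integer $k$ with $k\eta/2>A_0+1$. Let $f$ be the density on $[0,\lambda]$ proportional to $\{x(\lambda-x)\}^{k+1}$, and let $\pi$ be the Beta$(n_0,3n_0)$ density. Under the second hypothesis, use the prior $\pi(p)f(\zeta)$. By Taylor's theorem, the law of $(S,\zeta+\gamma S/n_0)$ is within $C(\gamma/\lambda)^k$ in $L^1$ of
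\begin{equation}\label{eq:taylor}
(y,x)\mapsto\Pr(S=y)\sum_{r<k}\frac{(-\gamma y/n_0)^r}{r!}f^{(r)}(x).
\end{equation}
By conjugacy, $\E(p^r\mid S)=\prod_{l=0}^{r-1}(n_0+S+l)/(5n_0+l)$. This is a polynomial of degree $r$ in $S/n_0$, with bounded coefficients and leading coefficient tending to $5^{-r}$. Triangular inversion gives polynomials $P_0=1,P_1,\dots,P_{k-1}$, with bounded coefficients, such that $\E\{P_r(p)\mid S\}=(S/n_0)^r$. The signed prior
\[
\pi(p)\sum_{r<k}\frac{(-\gamma)^r}{r!}P_r(p)f^{(r)}(\zeta)
\]
has total mass one, and gives $(S,\zeta)$ exactly the signed density \eqref{eq:taylor}.

Let $d$ be the distance from $\zeta/\lambda$ to $\{0,1\}$. Then $f(\zeta)\ge cd^{k+1}/\lambda$ and $|f^{(r)}(\zeta)|\le Cd^{k+1-r}/\lambda^{r+1}$. The signed prior can thus be negative only where $d\le C\gamma/\lambda$, and its negative mass is at most $C(\gamma/\lambda)^k$. Use its normalized positive part under the first hypothesis.

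Finally, restrict both priors to $1/8\le p\le1/2$, at a cost of $C\exp(-cn)$ per taxon. All resulting models belong to the required class. The two data laws are within $Cm(\gamma/\lambda)^k+o(1)=o(1)$, and the values of $\psi$ differ by at least $\gamma=2n^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(c)]
Let all calibration abundances be Bernoulli$(1/2)$, and put $\gamma_0=1/100$. Controls are uncontaminated. In addition to its own specimen, each case receives $\gamma$ times the control average and $\gamma_0-\gamma$ times the case average of its batch. Set the case targets to $((1-\gamma)/2,(1-2\gamma)/4)/(1+\gamma_0-\gamma)$. The law of the target counts then does not depend on $\gamma$.

Compare $\gamma=\gamma_0/2+t$ with $\gamma=\gamma_0/2$, where $0<t\le\gamma_0/2$. For one calibration taxon and one batch, let $u$ and $v$ be the two group averages. The Kullback--Leibler divergence of Poisson$(x)$ from Poisson$(y)$ is at most $(x-y)^2/y$. Given the abundances, each case count therefore contributes at most $CNt^2(u-v)^2/(u+v)$, read as zero when $u+v=0$.

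Given $k$ presences in the batch, $u+v=2k/b$ and $\E(u-v)^2\le4k/b^2$. So $(u-v)^2/(u+v)$ has mean at most $2/b$, and the total divergence is at most $CnmNt^2/b$. Pinsker's inequality with $t=c\min\{1,\sqrt{b/(nmN)}\}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(d)]
Pair each control with a case, and choose $\gamma\in(0,1/2)$ with $1-\gamma<\varepsilon$. Let the calibration abundances be Bernoulli$(1/2)$, and let the targets be $(1/2,1/2)$ in controls and $(1/2,1/4)$ in cases. Each sample takes weight $1-\gamma$ from its own specimen and $\gamma$ from its partner.

Exchanging the two weights and the two group distributions leaves the law of $Y$ unchanged, and changes $\psi$ from $\log2$ to $-\log2$. By Hoeffding's inequality, all $\bar U_i$ are close enough to $1/2$ that both models have foreign fractions at most $\varepsilon$ with probability at least $1-1/n$. Both satisfy the norm condition when $L\ge1/(1-2\gamma)$.
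\end{proof}

\end{document}
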